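\documentclass[12pt]{iopart}
\usepackage{amssymb}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}

\title[Rise and decline of extreme waves]{Rise and decline of extreme waves in a forced and damped medium: sharp bounds in the $S$-theory of the modulational instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modulational instability of a driven wave in a dissipative medium is considered within the $S$-theory. Simulations of this model have indicated that the highest waves belong to the initial stage of the instability. We prove this for small steepness, weak dissipation and weak noise. With $N\to\infty$ pairs of modes, the maximum of the envelope is asymptotically $A(t)\sqrt{2\ln N}$. During the first burst $A$ approaches its largest possible value, $1$. Afterwards, on the dissipation time scale, the wave action falls to at most one half of its initial value, so that $A$ falls to at most $1/\sqrt2$. The long-time root mean square of $A$ is at most $1/2$. The action bound is sharp, and it requires no assumption that the motion becomes stationary. It is derived from a trace formula for the Zakharov--Shabat system, with time in the role of the coordinate.
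\end{abstract}

\maketitle

\section{Introduction}

Waves that rise far above their neighbours are observed in the ocean and in other nonlinear dispersive media \cite{KPS}. One of their principal mechanisms is the modulational instability of a regular wave train \cite{BF}. Its statistics have been studied in most detail for the conservative nonlinear Schr\"odinger equation \cite{AZ,Ag}.

Real media both absorb energy and receive it. Dissipation can arrest the instability \cite{Segur}, and forcing can restore it \cite{Kharif}. Their effect on the nonlinear stage has been analysed for a few modes, by three-wave truncation \cite{Arm} and by perturbation of breathers \cite{CGS}.

A broad spectrum can be described by the $S$-theory of Zakharov, L'vov and Starobinets \cite{ZLS}, which retains the interactions between pairs of modes placed symmetrically about the pump. Its classical results concern stationary states and their stability. Belkin, Kirichok and Kuklin \cite{BKK} applied this description to a driven wave on deep water. In their simulations the side-bands locked in phase and produced the highest waves early in the process. Later extreme waves were lower by a factor of $1.5$ to $2$. A subsequent comparison with the untruncated equation showed agreement in many characteristics, at least at the initial stage \cite{BKKP}.

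These findings are numerical and cover finite times. They leave open whether the decline must occur, how deep it is, and whether the source can rebuild the fundamental wave and repeat the first burst. An analysis of stationary states cannot settle this, because the motion is not known to approach one.

In the present work we answer these questions analytically in the limit of small parameters. We find the law of the wave field and the size of its maximum (Theorem \ref{t1}), and we solve the initial stage (Theorem \ref{t2}). The main result, Theorem \ref{t3}, is a sharp bound on the subsequent evolution. Its idea is that no side-band can grow faster than it is damped for long. The field that pumps the side-bands must therefore be almost transparent throughout the instability band, and this is impossible if the fundamental wave carries, on average, more than half of the action.

The trace formula that we use is classical \cite{ZS,FT}. Extracting information on a potential from a small growth exponent through the Riccati equation is an idea of Kotani \cite{Kot} and of Deift and Simon \cite{DS}. Maxima of random trigonometric sums were estimated by Salem and Zygmund \cite{SZ} and by Hal\'asz \cite{Hal}. The forms we need are derived below.

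\section{Mathematical model}

Let $\alpha$ be the squared steepness of the fundamental wave and $\delta$ the dissipation coefficient. The envelope is $E(x,t)=\sum_K a_Ke^{iKx}$, where $K$ runs over the multiples of $K_b/N$ with $|K|\le K_b=\sqrt{8\alpha}$. In dimensionless variables the model of \cite{BKK} reads
\begin{eqnarray}\label{model}
\fl \dot a_K=-(\delta+i\omega_K)a_K-iV_K\left[(2I-|a_K|^2-|a_{-K}|^2)a_K+\sigma a_{-K}^*\right]+\delta\,{\bf 1}_{K=0}\frac{a_0}{|a_0|},\\
\fl I=\sum_K|a_K|^2,\quad \sigma=\sum_Ka_Ka_{-K},\quad \omega_K=\frac2\alpha(\sqrt{1+K}-1),\quad V_K=(1+K)^{5/2}.\nonumber
\end{eqnarray}
The source is chosen, as there, to support a wave of unit amplitude. We follow the complex form of the equations in \cite{BKK}; the real form printed there has the opposite sign in one pair-interaction term. Initially
\[
a_0=\sqrt{1-\varepsilon^2},\qquad |a_K|^2=V_K\varepsilon^2/(2N)\quad(K\neq0),
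\]
and the side-band phases are independent and uniform. We assume that $\alpha$ is small, $0<\delta<1$ and $\Lambda=\ln(1/\varepsilon)\ge1$.

Put $u=|a_0|$. The wave action $n=\sum|a_K|^2/V_K$ satisfies
\begin{equation}\label{action}
\dot n=2\delta(u-n).
\end{equation}
Since $u\le\sqrt n$ and $V_KV_{-K}\le1$, we have $|\sigma|\le n\le1$.

For each pair introduce
\[
\Omega=-\frac{\omega_K+\omega_{-K}}2,\qquad W=\sqrt{V_KV_{-K}},\qquad \bar V=\frac{V_K+V_{-K}}2 .
\]
Let $\mu$ be the uniform probability measure on $0<K<K_b$. The detuning $\Omega=(K^2/4\alpha)(1+O(\alpha))$ covers the interval $(0,2]$, and there $d\mu\ge c\,d\Omega$. The sum of $\sqrt{1\pm K}$ is $2-\alpha\Omega$ and their product is $1-2\alpha\Omega+\alpha^2\Omega^2/2$. Hence $W$ and $\bar V$ are analytic functions of $\Omega$, equal to $1+O(\alpha)$ in the complex disc $|\Omega-1|\le2$.

As $N\to\infty$, the terms $|a_{\pm K}|^2$ in (\ref{model}) disappear for $K\ne0$, and $I$ and $\sigma$ become deterministic. This is justified in Theorem \ref{t1}. Remove the common factor $\exp(-2i\int I\,dt)$ from all amplitudes, and write $a_0=ue^{i\varphi}$ and $b_K=a_K/\sqrt{V_K}$. Up to a common phase factor, the vector $e^{\delta t}(b_{-K}^*,b_K)$ solves the Zakharov--Shabat system
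\begin{equation}\label{zs}
\dot f=-i\nu f+iW\sigma^*g,\qquad \dot g=i\nu g-iW\sigma f,
\end{equation}
where $\nu=\Omega-2(\bar V-1)I$. Denote by $(\tilde f,\tilde g)$ its solution with initial value $(1,0)$. For real $\Omega$ we have $|\tilde f|^2-|\tilde g|^2=1$.

Let $n_K$ and $S_K$ be the averages of $N(|b_K|^2+|b_{-K}|^2)$ and $2Nb_Kb_{-K}e^{-2i\varphi}$ over the initial phases. Then
\begin{equation}\label{nK}
n_K=\varepsilon^2e^{-2\delta t}(|\tilde f|^2+|\tilde g|^2),\qquad |S_K|\le n_K .
\end{equation}
Define
\[
\eta=\int n_K\,d\mu,\qquad s=\int WS_K\,d\mu,\qquad P=u^2+s .
\]
Thus $n=u^2+\eta$, $|s|\le\eta$, $\sigma=e^{2i\varphi}P$ and $I=u^2+\int\bar Vn_K\,d\mu$. The limiting system is
\begin{eqnarray}
\dot n_K=-2\delta n_K+2W\im(PS_K^*),\label{e1}\\
\dot S_K=-2\delta S_K+2i(\nu-\dot\varphi)S_K-2iWPn_K,\label{e2}\\
\dot u=\delta(1-u)+u\im s,\qquad \dot\varphi=u^2-\re s.\label{e3}
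\end{eqnarray}
It also obeys (\ref{action}). Its solution exists for all time, because $n\le1$ and $\dot u\ge\delta-2u$. No $n_K$ grows faster than $e^{2t}$, and the same holds for the action of each pair at finite $N$.

\section{Analytical results}

We measure wave heights by $|E|$. Following \cite{BKK}, $U_{CP}$ is the average height, $U_{SWH}$ is the average of the highest third, and $U_{MAX}=\max_x|E|$. A wave is abnormal if its height exceeds $2U_{SWH}$.

\subsection{Distribution of wave heights}

\begin{theorem}\label{t1}
Fix $\alpha,\delta,\varepsilon,t$ and let $N\to\infty$. At every point $x$, the field $Ea_0^*/|a_0|$ converges in law to $u+Z$, where $Z$ is a centred complex Gaussian variable with $\langle|Z|^2\rangle=I-u^2$ and $\langle Z^2\rangle=s$. Moreover, in probability,
\begin{equation}\label{A}
\frac{U_{MAX}}{\sqrt{2\ln N}}\to A(t),\qquad A^2=\frac{I-u^2+|s|}2 .
\end{equation}
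\end{theorem}

\noindent{\it Proof.} Here the constants may depend on the fixed parameters. Let $\hat a_0$ be the limiting fundamental wave. Let $\hat a_K$ solve the linear pair equations with the limiting $I$ and $\sigma$ and with the given random initial data. Different pairs are independent, and $|\hat a_K|^2\le C/N$ for $K\neq0$. By the law of large numbers, $\hat a$ satisfies (\ref{model}) up to a residual whose mean $\ell^2$ norm tends to zero. The right-hand side of (\ref{model}) is Lipschitz in $\ell^2$, uniformly in $N$, when the norm is bounded and $|a_0|$ is bounded below. Gronwall's inequality gives $\langle\|a-\hat a\|\rangle\to0$. By Parseval's identity and statistical homogeneity, the difference of the two fields tends to zero in mean at each point. Lindeberg's theorem for $\hat a$ gives the first assertion.

The transformations $a_{\pm K}\mapsto e^{\pm i\theta_K}a_{\pm K}$, $K>0$, preserve both (\ref{model}) and the initial law. We may therefore apply them at time $t$, with independent uniform $\theta_K$, and condition on the untransformed amplitudes. The projection of $E-a_0$ on a fixed direction in the complex plane then has the form
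\[
X(x)=\sum_{K>0}c_K\cos(Kx+\theta_K'),\qquad c_K^2\le C/N,
\]
with independent uniform $\theta'_K$. The largest value of its variance $v=\sum c_K^2/2$ over all directions tends to $A^2>0$.

We have $M=\langle e^{pX}\rangle\le e^{p^2v/2}$. By Bernstein's inequality, the maximum of $|X|$ is approximated to any prescribed relative accuracy on a grid of $O(N)$ points. A union bound over the grid and over finitely many directions gives the upper bound in (\ref{A}).

For the lower bound take the direction of largest variance, fix $0<\kappa<1$, and set $p^2v=2(1-\kappa)\ln N$. Then $M=e^{p^2v/2+o(1)}$, since $p^4\sum c_K^4\to0$. Let $Y$ be the spatial average of
\[
M^{-1}e^{pX(x)}\,{\bf 1}\{|X(x)-pv|\le\sqrt p\}.
\]
Under the weight $e^{pX(x)}/M$, the variable $X(x)$ has mean $pv+o(1)$ and bounded variance. Hence $\langle Y\rangle\to1$.

The covariance $\frac12\sum c_K^2\cos Kx$ has spatial mean square at most $C/N$. It therefore exceeds $p^{-3}$ for at most a fraction $Cp^6/N$ of pairs of points. For those pairs the integrand of $\langle Y^2\rangle$ is at most $e^{p^2v+p^{3/2}}/M=N^{1-\kappa+o(1)}$. For the others it is at most $1+o(1)$, as is seen by dropping the indicators. Thus $\langle Y^2\rangle\to1$, and $\max X\ge pv-\sqrt p$ with probability tending to one. Since $\kappa$ is arbitrary, (\ref{A}) follows. \hfill$\square$

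\medskip
From now on we study the limiting system, and $C$ denotes absolute constants. At all times
\begin{equation}\label{heights}
U_{CP}\le(1+C\alpha)\sqrt n,\qquad A^2\le(1+C\alpha)\eta\le(1+C\alpha)n .
\end{equation}
In particular, $A$ never exceeds $1+C\alpha$.

\subsection{The initial stage}

\begin{theorem}\label{t2}
Let $\alpha,\delta,\varepsilon\to0$ in any manner. There is a time $t_*=(1+o(1))\Lambda$ such that, at $t=t_*+\tau$ and uniformly for bounded $\tau$,
\begin{equation}\label{burst}
\eta\to\frac1{1+e^{-2\tau}},\qquad u^2+\eta\to1,\qquad s+i\eta\to0 .
\end{equation}
Consequently $A^2\to(1+e^{-2\tau})^{-1}$.
\end{theorem}

\noindent{\it Proof.} Fix a small $\kappa$, take $\alpha,\delta,\varepsilon^2<\kappa$, and let $t_\kappa$ be the first time at which $\eta=\kappa$. Before this time, and while $u\ge1/2$,
\[
\frac{d}{dt}(1-n)=2\delta\left[\eta-u(1-u)\right]\le2\delta\left[\kappa-\frac{1-n}4\right].
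\]
Hence $1-n\le4\kappa$ and $u^2\ge1-5\kappa$ up to $t_\kappa$. With $\Delta=\Omega-1$, equations (\ref{e1}) and (\ref{e2}) become
\[
\dot n_K=-2\im S_K,\qquad \re\dot S_K=-2\Delta\im S_K,\qquad \im\dot S_K=2\Delta\re S_K-2n_K,
\]
with errors $O(\kappa)n_K$.

If $|\Delta|\le1/4$, then $\im S_K$ decreases from zero. The quantity $p_K=n_K-\im S_K$ lies in $[n_K,2n_K]$ and satisfies
\[
\dot p_K\ge(2-2|\Delta|-C\kappa)p_K .
\]
If $|\Delta|\ge\rho$, where $0<\rho\le1/4$, put $q_K=n_K-(\rho^2/\Delta)\re S_K$. This is comparable with $n_K$, and $\sqrt{1-\rho^2}\,|\im S_K|\le q_K$. Therefore
\[
\dot q_K=-2(1-\rho^2)\im S_K+O(\kappa)n_K\le(2-\rho^2+C\kappa)q_K .
\]

Choose $\kappa=\kappa(\rho)=\rho^2/(8C)$, enlarging $C$ if necessary. Comparison with the modes $|\Delta|\le\rho^2/8$ shows that, up to $t_\kappa$, the action in $|\Delta|\ge\rho$ is at most $C_\rho e^{-\rho^2t/2}\eta$. It also gives
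\[
\Lambda-C_\rho\le t_\kappa\le(\Lambda+C_\rho)/(1-\rho^2).
\]
Let $\kappa_0=\kappa(1/4)$. The integral of $p_K$ over $|\Delta|\le1/4$ is at least $\kappa-o(1)$ at $t_\kappa$. Until $t_{\kappa_0}$ it grows at rate at least $1$ and stays below $2\kappa_0$. Thus $t_{\kappa_0}-t_\kappa$ is bounded for each $\rho$, and $t_{\kappa_0}/\Lambda\to1$. Since no mode grows faster than $e^{2t}$, the side-band action concentrates at $\Omega=1$ on every bounded interval about $t_{\kappa_0}$.

The functions $u,\eta,s$, shifted by $t_{\kappa_0}$, are equicontinuous. By (\ref{e1})--(\ref{e3}), any limit of them satisfies
\[
u^2+\eta=1,\qquad \dot\eta=-2u^2\im s,\qquad \dot s=2i(s\re s-u^2\eta).
\]
This system conserves $\eta^2-|s|^2$ and $u^2\re s$. The limit takes each of the arbitrarily small values $\eta=\kappa(\rho)$, so both invariants vanish and $s=\pm i\eta$. The sign is negative because $\im S_K\le0$ near $\Omega=1$. Therefore $\dot\eta=2\eta(1-\eta)$ with $\eta(0)=\kappa_0$. The limit is unique, and a fixed shift of time gives (\ref{burst}). \hfill$\square$

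\medskip
The relation $s=-i\eta$ is the locking of the total phases at $\pi/2$ observed in \cite{BKK}. It confines the random part of the field to one quadrature. For large $\tau$ the height is distributed as the modulus of a real standard Gaussian variable. Its highest third lies above $0.967$ and has mean $U_{SWH}=1.499$. The probability of an abnormal height is then $2.7\times10^{-3}$, about eight times the Rayleigh value $3.3\times10^{-4}$.

\subsection{Decline of the wave heights}

\begin{theorem}\label{t3}
If $\vartheta=(\alpha+\sqrt\delta)^{1/5}+\delta\Lambda$ is sufficiently small, then for all $t>0$
\begin{equation}\label{main}
\sqrt{n(t)}\le\frac1{\sqrt2}+\left(1-\frac1{\sqrt2}\right)e^{-\delta t/3}+\beta(t),
\end{equation}
where
\begin{equation}\label{beta}
0\le\beta(t)\le C\vartheta^{1/3}(1+\delta t),\qquad \frac1t\int_0^t\beta\,dt'\le C\vartheta^{1/3}.
\end{equation}
Furthermore, without any condition on $\vartheta$,
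\begin{equation}\label{quarter}
\frac1t\int_0^t\eta\,dt'\le\frac14+\frac1{2\delta t}.
\end{equation}
\end{theorem}

By (\ref{heights}), the right-hand side of (\ref{main}) bounds both $U_{CP}$ and $A$, and that of (\ref{quarter}) bounds the mean of $A^2$, up to a factor $1+C\alpha$. The first burst occurs at $\delta t\approx\delta\Lambda\ll1$, before these bounds take effect.

Inequality (\ref{quarter}) is elementary, since (\ref{action}) gives $\eta=u-u^2-\dot n/(2\delta)$. It allows the action to stay near $1$ and the burst to recur. To prove (\ref{main}) we need three lemmas.

Divide time into windows $[t_j,t_{j+1}]$, where $t_j=jT$ and $T=\delta^{-1/2}$. On each window solve (\ref{zs}) with the actual $\sigma(t)$, but with $W=1$ and a constant $\nu=\lambda$, $\im\lambda\ge0$. Start from $(f,g)=(1,0)$. The ratio $m=g/f$ obeys
\begin{equation}\label{ric}
\dot m=2i\lambda m-i\sigma-i\sigma^*m^2,\qquad m(t_j)=0.
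\end{equation}
Put
\[
h_j(\lambda)=i\int_{t_j}^{t_{j+1}}\sigma^*m\,dt,\qquad \Gamma_j=\int_0^2\re h_j(\Omega)\,d\Omega .
\]
Then $f(t_{j+1})=e^{-i\lambda T+h_j}$, so $\Gamma_j$ measures the amplification of the instability band during the window.

\begin{lemma}\label{l1}
We have $|m|<1$, and $\re h_j$ is the Poisson integral of its nonnegative boundary values. If $\lambda=\xi+iy$ with $1/2\le\xi\le1$ and $y>0$, then
\begin{equation}\label{trace}
\int\frac{|m|^2dt}{1-|m|^2}\le\frac{1-\xi}{\xi(2-\xi)}\int\re(\sigma^*m)\,dt+\frac{\int|\sigma|^2dt}{4\xi(2-\xi)}+\frac{\Gamma_j}{y^2},
\end{equation}
where the integrals are taken over the window.
\end{lemma}

\noindent{\it Proof.} The derivative of $|f|^2-|g|^2$ is $2y(|f|^2+|g|^2)$. Hence $f\neq0$, $|m|<1$, and
\begin{equation}\label{low}
\re h_j\ge\frac12\ln(|f|^2-|g|^2)\Big|_{t_{j+1}}-yT=2y\int\frac{|m|^2dt}{1-|m|^2}.
\end{equation}
Thus $h_j$ is analytic in the upper half-plane, continuous up to the axis, and has nonnegative real part. For $\lambda=iy$, $y\to\infty$, equation (\ref{ric}) gives $|m|\le1/y$ and $2\lambda m\to\sigma$ for $t>t_j$. So $yh_j(iy)\to\frac12\int|\sigma|^2dt$. With $\gamma=\re h_j$ on the real axis, the Herglotz representation yields the trace formulas
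\[
h_j(\lambda)=\frac i\pi\int_{\mathbb R}\frac{\gamma(\Omega)\,d\Omega}{\lambda-\Omega},\qquad \frac1\pi\int_{\mathbb R}\gamma\,d\Omega=\frac12\int|\sigma|^2dt .
\]
Since $\Omega(2-\Omega)\le{\bf 1}_{[0,2]}(\Omega)$, we have
\[
\xi(2-\xi)\le2(1-\xi)(\xi-\Omega)+|\lambda-\Omega|^2+{\bf 1}_{[0,2]}(\Omega).
\]
Multiply by $\gamma/(\pi|\lambda-\Omega|^2)$ and integrate:
\[
\xi(2-\xi)\frac{\re h_j}y\le2(1-\xi)\im h_j+\frac12\int|\sigma|^2dt+\frac{\Gamma_j}{\pi y^2}.
\]
Now use (\ref{low}) and $\im h_j=\int\re(\sigma^*m)\,dt$. \hfill$\square$

\medskip
The next lemma says that the amplification is small on average.

\begin{lemma}\label{l2}
For every $J$ we have $\sum_{j<J}\Gamma_j\le C\vartheta\,(t_J+1/\delta)$.
\end{lemma}

\noindent{\it Proof.} Set $y=(\alpha+\sqrt\delta)^{2/5}$, so that $\sqrt y$, $\alpha/y^2$ and $1/(Ty^2)$ are all at most $\vartheta$. Let $\lambda=\xi+iy$ with $0<\xi<2$. We compare $m$ with $\tilde m=\tilde g/\tilde f$, where the true system (\ref{zs}) is continued analytically to $\Omega=\lambda$. While $|\tilde m|\le1$, it satisfies the equation in (\ref{ric}) with an additional term $O(\alpha)$.

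For either $r=|m|^2$ or $r=|\tilde m|^2$, with the corresponding ratio in the second term,
\[
\dot r=-4yr-2(1-r)\im(\sigma^*m)+O(\alpha).
\]
This is negative at $r=1-y/2$. Hence $1-r\ge y/2$ always, and
\begin{equation}\label{log}
\frac d{dt}\ln(1-r)\ge2\im(\sigma^*m)-C\alpha/y .
\end{equation}
The difference $D=\tilde m-m$ satisfies
\[
\frac{d|D|}{dt}\le\left[-2y+\im(\sigma^*m)+\im(\sigma^*\tilde m)\right]|D|+C\alpha .
\]
By (\ref{log}), the integrating factor from $t'$ to $t$ is at most $(2/y)e^{-y(t-t')}$. Consequently
\[
|D(t)|\le\frac Cye^{-y(t-t_j)}+\frac{C\alpha}{y^2}.
\]
Also $\partial_t\ln|\tilde f|=y-\im(\sigma^*\tilde m)+O(\alpha)\ge-\im(\sigma^*\tilde m)$. Summing over the windows gives
\begin{equation}\label{sum}
\sum_{j<J}\re h_j(\lambda)\le L(\lambda)+C\vartheta t_J,\qquad L(\lambda)=\ln|\tilde f(\lambda,t_J)| .
\end{equation}

The function $L$ is subharmonic and at most $Ct_J$ in the half-disc $|\lambda-1|<2$, $\im\lambda>0$. On $[0,2]$ it is nonnegative. By (\ref{nK}) and $\eta\le1$, we have $\int_0^2|\tilde f|^2d\Omega\le C\varepsilon^{-2}e^{2\delta t_J}$. Jensen's inequality gives
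\[
\int_0^2L\,d\Omega\le C+2\Lambda+2\delta t_J .
\]
On $[0,2]$, the harmonic measure of the half-disc seen from $\xi+iy$ is dominated by the Poisson measure. The rest of the boundary has harmonic measure at most $\min\{1,Cy/\min(\xi,2-\xi)\}$, whose integral over $\xi$ is at most $C\sqrt y$. Therefore
\[
\int_0^2L(\xi+iy)\,d\xi\le C(\Lambda+\delta t_J+\sqrt y\,t_J).
\]
Finally, the Poisson representation in Lemma \ref{l1} gives $\Gamma_j\le4\int_0^2\re h_j(\xi+iy)\,d\xi$. Integrating (\ref{sum}) completes the proof. \hfill$\square$

\medskip
The last lemma is algebraic. It produces the constant in (\ref{main}).

\begin{lemma}\label{l3}
Let $u\ge0$, $u^2+\eta=1$, $|s|\le\eta$ and $|w|<1$. Put $P=u^2+s$, $\zeta=\eta+\re s$ and
\begin{equation}\label{F}
F=\re P-2\zeta\re w+\re(P^*w^2).
\end{equation}
Then
\begin{equation}\label{alg}
2(\sqrt2u-1)\le F+\frac{|w|^2}{1-|w|^2}-\frac{\re(P^*w)}3-\frac{|P|^2}{12}.
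\end{equation}
\end{lemma}

\noindent{\it Proof.} Write $v=\sqrt2u$, $z=u^2-\eta=v^2-1$, $P=P_1+iP_2$ and $w=x+ix'$. Then $P_1=z+\zeta$ and $0\le\zeta\le1-z$. The condition $|s|\le\eta$ gives
\[
P_2^2\le\zeta(1-P_1),\qquad |P|^2\le z^2+(1+z)\zeta .
\]
With $Q=x^4/(1-x^2)$ we have $|w|^2/(1-|w|^2)\ge x'^2+x^2+Q$. The terms containing $x'$ then add up to
\[
(1-P_1)x'^2+2P_2(x-1/6)x'\ge-\zeta(x-1/6)^2 .
\]
So the right-hand side of (\ref{alg}) exceeds the left by at least
\begin{eqnarray*}
B(\zeta)=B_0+\zeta\left(\frac{35}{36}-2x-\frac{1+z}{12}\right),\\
B_0=(v-1)^2+v^2x^2+Q-\frac{zx}3-\frac{z^2}{12}.
\end{eqnarray*}

First, $B_0\ge0$. If $v\le1/3$, then $B_0\ge4/9-1/3-1/12>0$. If $1/3\le v\le\sqrt2$, completing the square in $x$ gives
\[
B_0\ge(v-1)^2\left[1-\frac{(v+1)^2}{12}-\frac{(1+1/v)^2}{36}\right]\ge(v-1)^2\left[1-\frac12-\frac49\right].
\]

It remains to treat a negative coefficient of $\zeta$. In that case $x>1/3$, and it suffices to take $\zeta=1-z$. We find $B(1-z)=(v-1)^2+u^2B_++\eta B_-$, where
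\[
B_+=Q+2x^2-\frac x3-\frac1{12}>0,\qquad B_-=Q-\frac{11x}3+\frac{67}{36}.
\]
There is nothing to prove if $B_-\ge0$. Otherwise put $k=-B_->0$. The identities
\[
Q-(3x^2-1)=\frac{(2x^2-1)^2}{1-x^2},\qquad Q-(2x-1)=\frac{(x^2+x-1)^2}{1-x^2}
\]
give, respectively,
\[
B_-\ge3x^2-\frac{11x}3+\frac{31}{36}\ge-\frac7{27},\qquad B_++2B_-\ge2x^2-\frac{5x}3+\frac{23}{36}>0 .
\]
Hence $k<1/3$ and $B(1-z)\ge(v-1)^2+k(2u^2-\eta)$. The last expression is affine in $k$. It equals $(v-1)^2$ at $k=0$ and $(3v-2)^2/6$ at $k=1/3$, so it is nonnegative. \hfill$\square$

\medskip
\noindent{\it Proof of (\ref{main}) and (\ref{beta}).} Put $q_j=\sqrt{n(t_j)}-1/\sqrt2$. By (\ref{action}),
\begin{equation}\label{root}
\frac{d\sqrt n}{dt}=\delta\left(\frac u{\sqrt n}-\sqrt n\right).
\end{equation}
In particular $q_{j+1}\le\delta T$ if $q_j\le0$.

Suppose that $q_j>0$. Choose $\lambda=\xi+iy$ with $\xi=n(t_j)$ and $y=\vartheta^{1/3}$. Throughout the window $n=\xi+O(\sqrt\delta)$. An overbar will denote the average over the window. The function $w=e^{-2i\varphi}m$ satisfies
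\[
\dot w=2i(\lambda-\dot\varphi)w-iP-iP^*w^2 .
\]
By (\ref{e3}), $\xi-\dot\varphi=\eta+\re s+O(\sqrt\delta)$. Hence $\im\dot w=-F+O(y)$, where $F$ is the expression (\ref{F}) formed from the actual $u,\eta,s$. Since $|w|<1$ and $1/T\le y$, it follows that $\overline F=O(y)$.

Next we use (\ref{trace}), noting that $\sigma^*m=P^*w$. The coefficients of $\re(P^*w)/\xi$ and $|P|^2/\xi^2$ there are
\[
\frac{1-\xi}{2-\xi}=\frac13-\frac{2\xi-1}{3(2-\xi)},\qquad \frac\xi{4(2-\xi)}=\frac1{12}+\frac{2\xi-1}{6(2-\xi)} .
\]
The two corrections have total modulus at most $\xi-1/2$. As $|P|\le n$, we obtain
\[
\overline{\left(\frac{|w|^2}{1-|w|^2}-\frac{\re(P^*w)}{3n}-\frac{|P|^2}{12n^2}\right)}\le\xi-\frac12+C\sqrt\delta+\frac{\Gamma_j}{Ty^2}.
\]
Apply Lemma \ref{l3} at each instant to $u/\sqrt n$, $\eta/n$, $s/n$, and average. The result is
\[
\overline{u/\sqrt n}\le\frac1{\sqrt2}+\frac{\xi-1/2}{2\sqrt2}+C\left(y+\frac{\Gamma_j}{Ty^2}\right).
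\]
Here $\xi-1/2\le(1+1/\sqrt2)q_j$, so the second term is at most $2q_j/3$. Integration of (\ref{root}) gives
\[
q_{j+1}\le\left(1-\frac{\delta T}3\right)q_j+\delta TR_j,\qquad R_j=C\left(y+\frac{\Gamma_j}{Ty^2}\right).
\]

Combining the two cases by induction, we have
\[
q_j\le\left(1-\frac1{\sqrt2}\right)e^{-\delta t_j/3}+\delta T+\beta_j,\qquad \beta_j=\delta T\sum_{l<j}\left(1-\frac{\delta T}3\right)^{j-1-l}R_l .
\]
Lemma \ref{l2} gives $T\sum_{l<J}R_l\le C\vartheta^{1/3}(t_J+1/\delta)$. Therefore
\[
\beta_j\le C\vartheta^{1/3}(1+\delta t_j),\qquad T\sum_{j\le J}\beta_j\le C\vartheta^{1/3}(t_J+1/\delta).
\]
Take $\beta=\beta_j+C\sqrt\delta$ on the $j$th window. Then (\ref{main}) and the pointwise bound in (\ref{beta}) hold. The averaged bound follows from the last inequality for $t\ge1/\delta$, and from the pointwise bound for $t<1/\delta$. \hfill$\square$

\subsection{Sharpness of the bounds}

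The proof used the initial spectrum only to bound the growth of the noise. Theorem \ref{t3} therefore holds also when an arbitrary side-band component obeying (\ref{e1}) and (\ref{e2}) is added to the noise, provided that $n(0)\le1$. In this class the limiting action $1/2$ in (\ref{main}) and the constant $1/4$ in (\ref{quarter}) cannot be lowered.

To see this, take the limit $\alpha=0$, where $W=\bar V=1$. A single coherent line with detuning $\Omega$ and $s=\eta e^{-i\Phi}$ obeys
\begin{eqnarray*}
\dot u=\delta(1-u)-u\eta\sin\Phi,\qquad \dot\eta=2\eta(u^2\sin\Phi-\delta),\\
\dot\Phi=2\left[u^2+\eta-\Omega+(u^2-\eta)\cos\Phi\right].
\end{eqnarray*}
This system has a stationary state of the type introduced in \cite{ZLS}:
\[
2u^3-u^2=\delta^2,\quad \eta=u-u^2,\quad \sin\Phi=\frac\delta{u^2},\quad \cos\Phi=-\frac\eta{u^2},\quad \Omega=u^2+\frac{\eta^2}{u^2}.
\]
In it $|P|=\delta$, $n=u=1/2+O(\delta^2)$, $\eta\to1/4$ and $A\to1/2$ as $\delta\to0$.

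At $\delta=0$ the linearization has the simple eigenvalues $0$ and $\pm i/\sqrt2$. For small $\delta$ its propagator is therefore bounded by $Ce^{C\delta t}$. Now add noise with $\varepsilon=\delta^2$. As long as $|P|\le2\delta$, the action of the noise is at most $\varepsilon^2e^{2\delta t}$. By Duhamel's formula, it displaces $(u,\eta,\Phi)$ by $O(\delta^3)$ on any bounded interval of $\delta t$, which preserves the condition $|P|\le2\delta$. Thus $n\to1/2$ and $\eta\to1/4$ on every such interval, while $\vartheta\to0$.

\section{Conclusion}

In the forced and damped $S$-theory, the predominance of the initial stage can be proved when the steepness, the dissipation and the noise are small and $\delta\ln(1/\varepsilon)\ll1$. At $t\approx\ln(1/\varepsilon)$ the side-bands lock in phase and take almost all of the action. The extreme wave height then approaches the largest value that the model permits. Over times of order $1/\delta$ it falls by a factor of at least $\sqrt2$, and its long-time root mean square is smaller by a factor of at least $2$. These numbers are close to the range $1.5$ to $2$ reported in \cite{BKK}. The bounds hold whether the later motion is stationary, periodic or chaotic.

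The estimates are asymptotic, and the limit $N\to\infty$ is taken first. They do not give a useful error bound at the value $\delta=0.1$ used in \cite{BKK}. The remainder in (\ref{main}) is shown to be small pointwise for $\delta t\ll\vartheta^{-1/3}$, and on average at all later times. We have not proved that the solution grown from noise converges to the stationary state. Finally, the results concern the pair interaction. For the full conservative Schr\"odinger equation, simulations show that rogue waves are less frequent at the first maxima of the fourth moment than in the final state \cite{Ag}. Whether a bound like (\ref{main}) holds for the untruncated forced and damped equation remains open.

\section*{References}
\begin{thebibliography}{99}
\bibitem{KPS} Kharif C, Pelinovsky E and Slunyaev A 2009 {\it Rogue Waves in the Ocean} (Berlin: Springer)
\bibitem{BF} Benjamin T B and Feir J E 1967 {\it J. Fluid Mech.} {\bf 27} 417
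\bibitem{AZ} Agafontsev D S and Zakharov V E 2015 {\it Nonlinearity} {\bf 28} 2791
\bibitem{Ag} Agafontsev D S 2026 Rogue waves from noise-induced modulational instability of a plane wave, arXiv:2606.01406
\bibitem{Segur} Segur H {\it et al} 2005 {\it J. Fluid Mech.} {\bf 539} 229
\bibitem{Kharif} Kharif C, Kraenkel R A, Manna M A and Thomas R 2010 {\it J. Fluid Mech.} {\bf 664} 138
\bibitem{Arm} Armaroli A, Eeltink D, Brunetti M and Kasparian J 2018 {\it Phys. Fluids} {\bf 30} 017102
\bibitem{CGS} Coppini F, Grinevich P G and Santini P M 2020 {\it Phys. Rev.} E {\bf 101} 032204
\bibitem{ZLS} Zakharov V E, L'vov V S and Starobinets S S 1975 {\it Sov. Phys. Usp.} {\bf 17} 896
\bibitem{BKK} Belkin E V, Kirichok A V and Kuklin V M 2012 Extreme wave events at the initial stage of the modulational instability in a forced and damped wave medium, arXiv:1211.6623
\bibitem{BKKP} Belkin E V, Kirichok A V, Kuklin V M and Pryimak A V 2014 {\it East Eur. J. Phys.} {\bf 1}(2) 4
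\bibitem{ZS} Zakharov V E and Shabat A B 1973 {\it Sov. Phys. JETP} {\bf 37} 823
\bibitem{FT} Faddeev L D and Takhtajan L A 1987 {\it Hamiltonian Methods in the Theory of Solitons} (Berlin: Springer)
\bibitem{Kot} Kotani S 1984 in {\it Stochastic Analysis (Katata/Kyoto, 1982)} (Amsterdam: North-Holland) p 225
\bibitem{DS} Deift P and Simon B 1983 {\it Commun. Math. Phys.} {\bf 90} 389
\bibitem{SZ} Salem R and Zygmund A 1954 {\it Acta Math.} {\bf 91} 245
\bibitem{Hal} Hal\'asz G 1973 {\it Studia Sci. Math. Hungar.} {\bf 8} 369
\end{thebibliography}

\end{document}
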